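\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,cite}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}
\begin{document}

\title{A cylindrical thin-shell wormhole without growing modes\\ in Einstein--Maxwell theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

We construct cylindrical thin-shell wormholes that are mode stable under all linear perturbations of the shell, the metric and the electromagnetic field. No symmetry is imposed on the perturbations. The wormholes join two exterior regions of the Melvin magnetic universe through a neutral wall of constant negative tension. They are geodesically complete and satisfy both the areal and the radial flare-out conditions. We prove analytically that there is no exponentially growing mode, for any azimuthal or axial wave number, when the original geometry is regular or has an angle deficit. We also show that a large angle excess produces a kink instability.\\

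\noindent
PACS number(s): 04.20.Gz, 04.30.Nk, 04.40.Nr\\
Keywords: Lorentzian wormholes; linear stability; Melvin universe

\end{abstract}

\section{Introduction}

A traversable wormhole joins two regions of spacetime through a throat that can be crossed in both directions \cite{mo,visser}. In General Relativity the throat usually needs exotic matter, and one must also ask whether it survives a small disturbance. Thin-shell wormholes are well suited to this question, because the exotic matter lies on a single surface. Their stability is normally studied by moving this surface radially between two fixed geometries \cite{povi}. With spherical symmetry the procedure is justified by Birkhoff's theorem, and it shows that even a wall of pure negative tension can be radially stable \cite{bavi,koha}. Radial stability, however, is a weak test. Self-gravitating spherical shells have nonradial instabilities \cite{yang,pitre}, and so does flat space outside a spherical wall with a fixed induced metric \cite{akms}.

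For cylindrical wormholes \cite{brle} the first results were negative. Eiroa and Simeone \cite{es} considered the general static cylindrical metric, with equations of state that keep their static form during the motion. They found that the perturbed throat always moves monotonically, as conjectured in Ref. \cite{bes}. Other equations of state were later found to allow radial oscillations \cite{mha,esads,forghani}. The work closest to ours is that of Mazharimousavi, Halilsoy and Amirabi \cite{micro}, who built thin-shell wormholes from the Melvin universe and obtained regions of radial stability. All these analyses preserve the cylindrical symmetry and hold the geometry outside the shell fixed. The second restriction is an additional assumption, since a moving cylinder in general radiates. For ordinary cylindrical shells the radiation is known to change the dynamics substantially \cite{kuna,glra}.

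In this work we remove both restrictions for a family of Melvin wormholes. The shell is a neutral wall of constant tension, so there is no equation of state to adjust. Apart from its scale, the family has one parameter $\alpha$, the ratio of the period of the angular coordinate to its value in the regular Melvin universe. We prove that for $0<\alpha\le1$ the linearized Einstein--Maxwell and junction equations have no exponentially growing mode, and that for $\alpha\ge 9/4$ they have one. We are not aware of an earlier proof of stability for a cylindrical wormhole that includes the response of the bulk or nonsymmetric perturbations. The main difficulty is that bending the wall can carry negative kinetic energy, as it does for the walls of Ref. \cite{akms}. We deal with it by locating the bending mode and showing that its frequency is real. Units with $G=c=1$ are used.

\section{Wormhole construction and characterization}

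The Melvin solution \cite{melvin} can be written as an analytic continuation of a planar Reissner--Nordstr\"om geometry \cite{gihe}:
\be
ds^2=L^2\left[\rho^2(-dt^2+dz^2)+\frac{d\rho^2}{f}+f\,d\varphi^2\right],\quad
f=\frac4\rho-\frac3{\rho^2},\quad F=\frac{\sqrt3L}{\rho^2}\,d\rho\wedge d\varphi .
\label{metric}
\ee
We give $\varphi$ the period $9\pi\alpha/16$. The axis $\rho=3/4$ is then regular for $\alpha=1$, and has an angle deficit for $\alpha<1$. This is the solution with an axial magnetic field and $m=1$ in Ref. \cite{es}, with $\rho=3(1+k_1r^2/k_2)/4$ and $\alpha=k_2^{-2}$.

We glue two copies $\mathcal M^\pm$ of the region $\rho\ge a$ along their boundary $\Sigma$, with the magnetic field pointing in the same direction on both sides. The shell carries no charge or current, and its stress-energy tensor is $S^i{}_j=-\sigma\delta^i_j$ with $\sigma$ constant. Taking on each side the normal that points away from $\Sigma$, the junction conditions \cite{israel} are
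\be
g^+_{ij}=g^-_{ij},\qquad K^{+i}{}_j+K^{-i}{}_j=-4\pi\sigma\,\delta^i_j,\qquad F\ \text{continuous}.
\label{junction}
\ee
For a static shell, $K^t{}_t=K^z{}_z=\sqrt f/(L\rho)$ and $K^\varphi{}_\varphi=f'/(2L\sqrt f)$, where a prime means $d/d\rho$. These agree only where $f/\rho^2$ is maximal, which is the cylinder of circular photon orbits. Hence
\be
a=1,\qquad \sigma=-\frac1{2\pi L}.
\ee
The resulting manifold is geodesically complete. Since $f(1)=1$ and $f'(1)=2$, both the circular radius and the area of the cylinders increase away from $\Sigma$. The two flare-out conditions of Ref. \cite{brle} therefore hold. Note that, for a fixed bulk, the equality $K^z{}_z=K^\varphi{}_\varphi$ forces $a=1$ even if $a$ is allowed to depend on time. This wall cannot move radially without disturbing the fields around it.

From now on we set $L=1$ and write
\be
q=\frac1\rho,\qquad s=1-q,\qquad w=fq^2=4q^3-3q^4,\qquad x=\int_1^\rho\frac{d\rho}{f}.
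\ee
The throat is at $x=0$, we have $0<w\le1$ and $s_x=w$, and a subscript $x$ on a scalar amplitude denotes a derivative. Integrals without limits run over $0\le x<\infty$.

\section{Linear perturbations}

The mirror reflection combined with $F\to-F$ is a symmetry of the wormhole. Every perturbation is thus the sum of an even and an odd part. Each part is a solution on $\mathcal M^+$, together with a displacement of its boundary, and Eq. (\ref{junction}) becomes
\be
\text{even:}\quad \delta K^i{}_j=0,\quad \delta F_{ij}=0;\qquad\qquad
\text{odd:}\quad \delta g_{ij}=0,\quad \delta({*F})_{ij}=0 .
\label{parity}
\ee
Here all tensors are pulled back to the displaced wall.

We take perturbations proportional to $\Psi e^{i\nu\varphi}$, where
\be
\Psi=e^{i(kz-\omega t)},\qquad \lambda=\omega^2-k^2,\qquad \nu=\frac{32\,n}{9\alpha},
\ee
$k$ is real and $n$ is an integer. We may assume $n\geq0$. If $\mathrm{Im}\,\omega>0$, then $\lambda\notin[0,\infty)$. A \emph{growing mode} is a solution with $\mathrm{Im}\,\omega>0$ which is not pure gauge, and whose amplitudes (defined below) and their derivatives decay faster than any power of $\rho$. This is the usual boundary condition. Up to powers of $\rho$, the solutions behave at infinity as $e^{\pm\nu x}$ for $n\neq0$ and as $e^{\pm\sqrt{-\lambda\rho}}$ for $n=0$, so only the exponentially divergent ones are discarded.

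Let $I,J$ label $(t,z)$ and let $a,b$ label $(x,\varphi)$. The transverse metric is $g_{ab}=f\delta_{ab}$, with derivative $\nabla$, Laplacian $\Delta$ and area form $\epsilon_{ab}$. We define
\be
\cL=f\Delta=\partial_x^2-\nu^2,\qquad \partial_\pm=\partial_x\pm\nu .
\ee
For $\lambda\ne0$ the vectors $\partial_I\Psi$ and $V_I=\epsilon_I{}^J\partial_J\Psi$ are independent. As for black holes \cite{rw,moncrief,koish}, the perturbations then split into a polar type built from $\Psi$ and an axial type built from $V_I$. The Regge--Wheeler gauge is reached algebraically and leaves no residual freedom. By boost invariance, the equations involve $\omega$ and $k$ only through $\lambda$.

\subsection{Polar perturbations}

In this gauge $\delta g_{ab}=h_{ab}\Psi$, $\delta g_{aI}=0$, $g_{IJ}=\varrho^2\eta_{IJ}$ with $\varrho=\rho(1+H\Psi/2)$, and $\delta A=a_b\Psi\,dx^b$. Write $F_{ab}=\mathcal B\epsilon_{ab}$ and $h=h^a{}_a$. To first order the Einstein equations are
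\begin{align}
R_{ab}&=\tfrac12{}^{(2)}\!R\,g_{ab}-2\varrho^{-1}\nabla_a\nabla_b\varrho-\tfrac12\lambda q^2h_{ab}\Psi=\mathcal B^2g_{ab},\label{Rab}\\
R_{aI}&=\tfrac12\left(\nabla^bh_{ab}-\nabla_ah+qh\nabla_a\rho-\nabla_aH\right)\partial_I\Psi=2\mathcal B\epsilon_{ab}a^b\,\partial_I\Psi,\label{RaI}\\
R_{IJ}&=-\tfrac12\left(\Delta\varrho^2+\lambda H\Psi\right)\eta_{IJ}-\tfrac12h\,\partial_I\partial_J\Psi=-\mathcal B^2\varrho^2\eta_{IJ},\label{RIJ}
\end{align}
where the transverse operators refer to the perturbed transverse metric. The traceless part of Eq. (\ref{RIJ}) gives $h=0$. Define $u$ by $\sqrt3\,\delta(\varrho^2\mathcal B)=\lambda u\Psi$. The Maxwell equations then give $\sqrt3\,a_a=\epsilon_{ab}\nabla^bu$. With
\be
h_{xx}=-h_{\varphi\varphi}=P,\qquad h_{x\varphi}=i\nu y,\qquad N=\rho H,\qquad Y=\lambda u-3H,
\ee
we obtain
\begin{align}
y_x&=P+fH-4wu,\label{p1}\\
P_x&=\nu^2y+fH_x-4wu_x,\label{p2}\\
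\lambda y&=2\rho(P-N_x)+\rho f'N,\label{p3}\\
\lambda P&=\rho\left(2\nu^2y-N_{xx}-\nu^2N+f'N_x\right),\label{p4}\\
\cL u&=-wY,\label{p5}\\
\cL H&=w\left(2P-2\rho H_x-8qu_x-\lambda H+4q^2Y\right).\label{p6}
\end{align}
The first pair is Eq. (\ref{RaI}), and the second pair is the traceless part of Eq. (\ref{Rab}). Equation (\ref{p5}) expresses $\delta\mathcal B$ as the curl of $a_a$. Equation (\ref{p6}) is the trace of Eq. (\ref{RIJ}), simplified with Eq. (\ref{p2}).

These equations are not independent. Let $\mathcal E_1$, $\mathcal E_4$ and $\mathcal E_6$ be the left minus the right sides of Eqs. (\ref{p1}), (\ref{p4}) and (\ref{p6}). Differentiating Eq. (\ref{p3}) and using Eq. (\ref{p2}) gives
\be
\lambda\mathcal E_1+\mathcal E_4+\rho^2\mathcal E_6=0 .
\label{bianchi}
\ee
For $n=0$, Eq. (\ref{Rab}) gives $h_{x\varphi}=0$. In that case we \emph{define} $y$ by Eq. (\ref{p3}), and Eq. (\ref{p1}) follows from Eq. (\ref{bianchi}). So the system (\ref{p1})--(\ref{p6}) holds for every $n$. At the throat, Eqs. (\ref{p3}), (\ref{p4}) and (\ref{p6}) yield
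\be
H_x=P-\tfrac12\lambda y,\qquad \lambda P=(2\nu^2-\lambda)(y-H)+8u_x-4Y\qquad(x=0).
\label{wall}
\ee

Let the wall be displaced by the vector $\zeta\Psi\partial_x+\xi^\varphi\Psi\partial_\varphi+\xi\,\partial^I\Psi\,\partial_I$. In the even case, the traceless part of $\delta K^I{}_J$ is that of $-\zeta\,\partial^I\partial_J\Psi$, so $\zeta=0$. Then $\delta K^I{}_J=\frac12(H_x-P)\Psi\delta^I_J$ and $\delta F_{I\varphi}\propto u_x\partial_I\Psi$. In the odd case we use
\be
\begin{gathered}
\delta g_{IJ}=(H+2\zeta)\Psi\eta_{IJ}+2\xi\,\partial_I\partial_J\Psi,\qquad
\delta g_{I\varphi}=(\xi^\varphi+i\nu\xi)\partial_I\Psi,\\
\delta g_{\varphi\varphi}=(2\zeta-P+2i\nu\xi^\varphi)\Psi .
\end{gathered}
\ee
These give $\xi=\xi^\varphi=0$ and $2\zeta=P=-H$, after which $\delta({*F})_{tz}\propto\lambda u$. The conditions at $x=0$ are therefore
\be
\text{even:}\quad y=u_x=0;\qquad\qquad \text{odd:}\quad P+H=u=0 .
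\label{bcpolar}
\ee

\subsection{Axial perturbations}

Now $\delta g_{aI}=\rho^2W_aV_I$ and $\delta A_I=\chi V_I$. For $k=0$, $W_a$ is the Kaluza--Klein vector of the reduction along $z$. With $G=\epsilon^{ab}\nabla_aW_b$, the quadratic part of the Lagrangian $R-F^2$ is, per unit transverse area,
\be
\tfrac12\rho^2(\partial_tW)^2-\tfrac12\rho^4G^2-4\sqrt3\,\chi G+2q^2(\partial_t\chi)^2-2(\nabla\chi)^2 .
\ee
The field equations, valid for all $k$ by boost invariance, are
\be
\lambda\rho^2W_a=\epsilon_{ab}\nabla^b\Omega,\qquad
\Delta\chi+\lambda q^2\chi=\sqrt3\,G,\qquad \Omega\equiv\rho^4G+4\sqrt3\,\chi .
\label{axial}
\ee
In the even case, $\delta K^I{}_\varphi\propto G$ and $\delta F_{tz}\propto\lambda\chi$. In the odd case, $\delta g_{IJ}=0$ forbids a displacement along $V^I$. Then $\delta g_{I\varphi}\propto W_\varphi$ and $\delta({*F})_{I\varphi}\propto\chi_x-\sqrt3W_\varphi$. So at $x=0$ we have
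\be
\text{even:}\quad \Omega=\chi=0;\qquad\qquad \text{odd:}\quad W_\varphi=\chi_x=0 .
\label{bcaxial}
\ee
In each of the four sectors, if the amplitudes vanish then the perturbation is at most a reparametrization of the wall.

\section{Stability analysis}

Throughout this section $\alpha\le1$, so that either $\nu=0$ or $\nu\ge32/9$. In the latter case $\nu^2>12$. We show that no sector has a nonzero decaying solution with $\lambda\notin[0,\infty)$. The quadratic forms used below play the role of the kinetic and potential parts of the canonical energy \cite{howa}.

\subsection{Axial modes}

Multiply the two equations (\ref{axial}) by $\bar W^a$ and $4\bar\chi$, and integrate. The boundary terms vanish by Eq. (\ref{bcaxial}), leaving
\be
\lambda\int f\left(\rho^2\bar W^aW_a+4q^2|\chi|^2\right)dx=
\int\left[fq^4|\Omega|^2+4|\chi_x|^2+4(\nu^2-12wq^2)|\chi|^2\right]dx .
\label{axen}
\ee
For $n\ne0$ the right side is nonnegative, because $wq^2\le1$. For $n=0$ we have $fG=\partial_xW_\varphi$. We integrate the cross term by parts, using $\bar\chi W_\varphi=0$ at the throat, and then use $(\rho^4w_x/f)_x=-12w$ and $w_x(0)=0$. The right side becomes
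\be
\int\left[4\left|\chi_x-\sqrt3W_\varphi\right|^2+\frac{\rho^4w^2}{f}\left|\partial_x(W_\varphi/w)\right|^2\right]dx\ge0 .
\ee
In both cases $\lambda\geq0$.

\subsection{An energy identity and the even polar modes}

Consider two decaying solutions $\psi_1$, $\psi_2$ of Eqs. (\ref{p1})--(\ref{p6}), with the same $\nu$ and with parameters $\lambda_1$, $\lambda_2$. The coefficients of the system are real, so $\bar\psi$ solves it with $\bar\lambda$ whenever $\psi$ solves it with $\lambda$.

Take Eqs. (\ref{p4}) and (\ref{p3}) for $\psi_1$, multiply them by $P_2/f$ and $\nu^2y_2/f$ respectively, and add. Extract a total derivative from the term $-\rho P_2(N_{1x}/f)_x$, and apply Eqs. (\ref{p1}) and (\ref{p2}) to $\psi_2$. The result is
\begin{align}
\frac{\lambda_1}{f}(P_1P_2+\nu^2y_1y_2)={}&\rho^2(H_{1x}H_{2x}+\nu^2H_1H_2)+\frac{2\nu^2\rho}{f}(P_1y_2+P_2y_1)\nonumber\\
&-4(H_{1x}u_{2x}+\nu^2H_1u_2)-\partial_x\left[\frac{\rho^2}{f}(P_2H_{1x}+\nu^2y_2H_1)\right].
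\end{align}
Equation (\ref{p5}) gives $Y_{1x}u_{2x}+\nu^2Y_1u_2=wY_1Y_2+(Y_1u_{2x})_x$. In terms of the symmetric bilinear forms
\begin{align}
\cT_0&=\int\left[\frac{P_1P_2+\nu^2y_1y_2}{f}+\frac43(u_{1x}u_{2x}+\nu^2u_1u_2)\right]dx,\\
\cV_0&=\int\left[\rho^2(H_{1x}H_{2x}+\nu^2H_1H_2)+\frac43wY_1Y_2+\frac{2\nu^2\rho}{f}(P_1y_2+P_2y_1)\right]dx,
\end{align}
the two relations combine into
\be
\lambda_1\cT_0-\cV_0=\left[P_2H_{1x}+\nu^2y_2H_1-\tfrac43Y_1u_{2x}\right]_{x=0}.
\label{energy}
\ee
The form $\cT_0(\psi,\bar\psi)$ is positive definite, because $P=\nu y=u=0$ implies $H=0$ by Eqs. (\ref{p1}) and (\ref{p2}). For $n=0$, $\cV_0$ is clearly nonnegative. For $n\neq0$ we need the following estimate.

\medskip
\noindent\textbf{Lemma.} \emph{Let $\nu\ge32/9$. Let $\psi\neq0$ be a set of real decaying functions $(P,y,H,u,Y)$ satisfying Eqs. (\ref{p1}), (\ref{p2}) and (\ref{p5}), with $Py=uu_x=0$ at $x=0$. Then $\cV_0(\psi,\psi)>0$.}

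\medskip
\noindent\emph{Proof.} The combinations $h_\pm=P\pm\nu y$ obey $\partial_\mp h_\pm=f\partial_\pm H-4w\partial_\pm u$. Since $h_+^2=h_-^2$ at the throat, we may add $\partial_x[\rho(h_+^2-h_-^2)/f]$ to the integrand of $\cV_0$. With $(\rho/f)_x=(8q^2-9q^3)\rho/f$, the integrand becomes
\be
\frac43wY^2+\sum_\pm\left[\frac{\rho^2}2(\partial_\pm H\pm2qh_\pm)^2+\frac\rho f\,c_\pm h_\pm^2\mp8qh_\pm\partial_\pm u\right],
\label{squares}
\ee
where $c_+=3\nu-3q^3\geq23/3$ and $c_-=\nu-16q^2+15q^3$. We have $11c_->16qw$. Indeed, $11\nu>39$, and with $e=q-4/5$ the exact identity
\begin{align}
39-176q^2+165q^3-64q^4+48q^5={}&0.35424+2.432\,e\nonumber\\
&+(63.424+154.76\,q+12.8\,q^2+48\,q^3)\,e^2
\end{align}
shows that the left side is positive for $q\ge0$. Minimizing over $h_\pm$, the bracket in Eq. (\ref{squares}) is at least $-16qw(\partial_\pm u)^2/c_\pm$. Hence
\be
\cV_0\ge\int\left[\frac43(wY)^2-\frac{48}{23}(\partial_+u)^2-11(\partial_-u)^2\right]dx .
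\label{Vbound}
\ee
Put $\phi=\partial_+u$, so that $wY=-\partial_-\phi$ and
\be
\mathcal I\equiv\int(wY)^2dx=\int(\phi_x^2+\nu^2\phi^2)\,dx+\nu\phi(0)^2 .
\ee
This gives $\nu^2\int\phi^2dx\le\mathcal I$. Next, $\int(\partial_-u)^2dx=\int\phi^2dx+2\nu u(0)^2$, and $\nu^2u(0)^2\le\phi(0)^2$ because $uu_x=0$ at the throat. Together with $\nu\phi(0)^2/2\le\int(\phi_x^2+\nu^2\phi^2/4)\,dx$, these imply $\nu^2\int(\partial_-u)^2dx\le4\mathcal I/3$. Therefore
\be
\nu^2\cV_0\ge\left(\frac43\nu^2-\frac{48}{23}-\frac{44}3\right)\mathcal I\ge\frac{\mathcal I}{10}.
\ee
If $\mathcal I=0$, then $u=0$ and Eq. (\ref{squares}) is positive definite in $h_\pm$ and $\partial_\pm H$. This proves the lemma.
\medskip

For an even mode, Eqs. (\ref{wall}), (\ref{bcpolar}) and (\ref{energy}) give
\be
\lambda\,\cT_0(\psi,\bar\psi)=\cV_0(\psi,\bar\psi)+|P(0)|^2 .
\ee
So $\lambda$ is real, and $\psi$ can be taken real. The right side is then nonnegative, by the lemma if $n\ne0$, and we conclude that $\lambda\ge0$.

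\subsection{Odd polar modes}

Suppose that $\psi_1$ satisfies both odd conditions, while $\psi_2$ satisfies only $u(0)=0$. Let $E=P(0)+H(0)$ measure the failure of the other condition. With all quantities evaluated at the throat, Eq. (\ref{wall}) gives
\be
\lambda E=(2\nu^2-\lambda)(y-H)+(\lambda+12)H+8u_x .
\label{defect}
\ee
We use this relation and Eq. (\ref{wall}) to eliminate $P$, $H_x$ and $u_x$ from the right side of Eq. (\ref{energy}), which becomes
\be
(\nu^2-5-\lambda_2)H_1H_2+\tfrac12(\lambda_1y_1H_2+\lambda_2y_2H_1)+\tfrac12E_2(\lambda_2H_1-\lambda_1y_1)-E_2H_1 .
\ee
With the roles of the two solutions exchanged, the right side is instead
\be
(\nu^2-5-\lambda_1)H_1H_2+\tfrac12(\lambda_1y_1H_2+\lambda_2y_2H_1)-E_2H_1 .
\ee
Subtracting, we find
\be
(\lambda_1-\lambda_2)\,\cT=\tfrac12E_2\left[\lambda_2H_1-\lambda_1y_1\right]_{x=0},\qquad \cT\equiv\cT_0-H_1(0)H_2(0).
\label{ortho}
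\ee
Thus odd modes with different $\lambda$ are orthogonal with respect to $\cT$. The negative term in $\cT$ comes from the displacement $\zeta=-H(0)/2$ of the wall. When both solutions are odd modes we also have
\be
\lambda_1\cT=\cV\equiv\cV_0+\left[H_1\Lambda_2+H_2\Lambda_1\right]_{x=0},\qquad
\Lambda=\lambda\left(\tfrac12y-H\right)+\tfrac12(\nu^2-5)H .
\label{Vtot}
\ee

Consider first $n=0$, and write $H_0=H(0)$. Equation (\ref{p2}) reads $(P/f-H)_x=-f'P/f-4q^2u_x$, so $2H_0=-\int(f'P/f+4q^2u_x)\,dx$. Moreover,
\be
\int\left(\frac{f'^2}f+12q^4\right)dx=\int_0^1\frac{16\,dq}{(4-3q)^2}=4 .
\ee
The Cauchy--Schwarz inequality then gives $|H_0|^2\le\cT_0(\psi,\bar\psi)$. Equality would require $(P,u_x)$ to be a multiple of $(f',3q^2)$, which decays only as a power. Hence $\cT(\psi,\bar\psi)>0$ and $\lambda$ is real. For a real mode, Eqs. (\ref{defect}) and (\ref{Vtot}) give $\cV=\cV_0+7H_0^2+8H_0u_x(0)$. Equations (\ref{p5}) and (\ref{p2}) give $u_x(0)=\int wY\,dx$ and $H_0=\int(fH_x-4swY)\,dx$. Using $\int\rho^2w^2dx=1$ and $\int wq^2dx=1/3$, we obtain
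\be
\cV=\int\left[\rho^2(H_x+wH_0)^2+\tfrac43w(Y+3qH_0)^2\right]dx\ge0 ,
\ee
so that $\lambda\ge0$.

For $n\neq0$ the positivity of $\cT$ is no longer available. We prove in Sec. \ref{bending} that \emph{for every $\nu\ge32/9$ there is a real odd mode $\psi_*\ne0$ with $\lambda_*>0$ and $\cT(\psi_*,\psi_*)\le0$}. This bending mode rules out any growing one, by a standard argument for forms with one negative direction \cite{bognar}.

Let $\psi$ be an odd mode with $\lambda\notin[0,\infty)$. It is linearly independent of $\psi_*$ and orthogonal to it. Choose a nonzero combination $\hat\psi$ of the two with $H(0)=0$. On $\hat\psi$ the forms $\cT$ and $\cV$ reduce to $\cT_0$ and $\cV_0$.

If $\lambda$ is not real, Eq. (\ref{ortho}) gives $\cT(\psi,\bar\psi)=0$. In this case, and also if $\lambda<0$ and $\cT(\psi,\bar\psi)\le0$, the Hermitian form $\cT$ is nonpositive on the span of $\psi$ and $\psi_*$. This contradicts $\cT_0>0$ on $\hat\psi$.

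The remaining case is that of a real $\psi$ with $\lambda<0$ and $\cT(\psi,\psi)>0$. By Eq. (\ref{Vtot}),
\be
\cV(\psi,\psi)<0,\qquad \cV(\psi,\psi_*)=0,\qquad \cV(\psi_*,\psi_*)\le0 ,
\ee
so $\cV_0(\hat\psi,\hat\psi)\le0$. But Eqs. (\ref{p1}), (\ref{p2}) and (\ref{p5}) do not contain $\lambda$ when $Y$ is treated as a separate function, so they hold for $\hat\psi$. Also $P=-H=0$ and $u=0$ at the throat. This contradicts the lemma.

\subsection{The bending mode}\label{bending}

For $\lambda>0$ the polar system can be separated into two channels, as in Chandrasekhar's treatment of the Reissner--Nordstr\"om solution \cite{chandra}. Let
\be
\lambda=12b\beta,\qquad \beta=b-1,\qquad \gamma=6b^2\beta,\qquad g=\tfrac12(q-b),
\ee
and suppose that two functions $v$ and $Z$ satisfy
\be
v_x=\gamma v+gZ,\qquad \cL v=-wZ,\qquad \cL Z=-w(\lambda+12\beta q+12q^2)Z .
\label{channel}
\ee
These equations are compatible, because the first implies
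\be
(\partial_x-\gamma)(\cL v+wZ)=g\left[\cL Z+w(\lambda+12\beta q+12q^2)Z\right].
\label{compat}
\ee
We then set
\be
u=3v,\qquad H=\lambda v-Z,\qquad y=12(\beta+q)v+\rho H,\qquad P=12(\beta+q)v_x+\rho H_x .
\label{ansatz}
\ee
Equation (\ref{p1}) holds identically. Equations (\ref{p3}), (\ref{p5}) and (\ref{p2}) follow in turn from the three equations (\ref{channel}). Equation (\ref{p6}) reduces to the first of them, and Eq. (\ref{p4}) follows from Eq. (\ref{bianchi}).

From here on $b>1$. The second channel, with the same $\lambda$, is obtained by $(b,\beta)\to(-\beta,-b)$. We restrict $b$ to the interval
\be
1<b\le b_1\equiv\kappa+\tfrac23,\qquad \kappa\equiv\nu/\sqrt{12}>1 .
\ee
Since $\int w\,dx=1$, the second order equations below have solutions asymptotic to $e^{-\nu x}$. These depend continuously on $b$, with locally uniform exponential bounds.

\emph{First channel.} We have $Z_{xx}=U_bZ$, with $U_b=\nu^2-12w[b^2-(b+1)s+s^2]$. This potential decreases with $b$. We claim that
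\be
\mathcal R\equiv U_{b_1}+\mu_x-\mu^2\ge0,\qquad\text{where}\quad
\mu=\kappa s(8-5s)-6\kappa w\theta,\quad \theta=\frac1{1+9\kappa s}.
\label{riccati}
\ee
Using $w=(1-s)^3(1+3s)$ and $9\kappa s\theta=1-\theta$, one finds
\be
\mathcal R=\kappa^2s^2(8-16s+11s^2)+w\left[\tfrac13\kappa(8-14s)+\tfrac83+4sq-\tfrac43\kappa(8-5s)\theta-8q^2\theta+18w\kappa^2\theta^2\right].
\ee
Since $8-16s+11s^2>2$, $w\le1$ and $\kappa\ge1$, it follows that $\mathcal R/w\ge\mathcal R_1-\mathcal R_2$, where
\be
\mathcal R_1=2\kappa^2s^2+\tfrac13\kappa(8-14s)+\tfrac83+4sq,\qquad
\mathcal R_2=\Gamma\kappa\theta-18w\kappa^2\theta^2,
\ee
and $\Gamma=\frac43(8-5s)+8q^2$. For $s\le1/2$ we have $\mathcal R_1\ge\frac83(2-s)$ and $\Gamma\le\frac{56}3(1-s)$, so
\be
\mathcal R_2\le\frac{\Gamma^2}{72w}\le\frac{392/81}{(1-s)(1+3s)}<\frac{5}{1+s/2}\le\frac83(2-s).
\ee
For $s\ge1/2$ we have $\mathcal R_1\ge2\kappa^2s^2-2\kappa s+\frac83\ge\frac{13}6$. Here $\Gamma\le\frac{28}3$ and $\kappa\theta\le\frac29$, so $\mathcal R_2\le\frac{56}{27}<\frac{13}6$. This proves Eq. (\ref{riccati}).

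For the decaying solution and any $x_0\ge0$,
\be
-(ZZ_x+\mu Z^2)\big|_{x_0}=\int_{x_0}^\infty\left[(Z_x+\mu Z)^2+(U_b+\mu_x-\mu^2)Z^2\right]dx\ge0 .
\ee
If $Z(x_0)=0$, this forces $Z_x+\mu Z=0$ and hence $Z\equiv0$. We may therefore take $Z>0$ everywhere, and
\be
M\equiv-Z_x(0)/Z(0)\ge\mu(0)=-6\kappa .
\label{Mbound}
\ee
The function $v(x)=\int_x^\infty e^{\gamma(x-x')}|g|Z\,dx'$ is positive and solves the first equation (\ref{channel}). By Eq. (\ref{compat}), $\cL v+wZ$ is a multiple of $e^{\gamma x}$, and it vanishes because it decays. Normalize $v(0)=1$ and put $m_+=-v_x(0)$. At the throat, the first two equations (\ref{channel}) give
\be
\gamma+m_+=\tfrac12\beta Z(0)>0,\qquad (\gamma+m_+)(\gamma-M-1/\beta)=\gamma^2-\nu^2 .
\label{mplus}
\ee

\emph{Second channel.} Here we eliminate $Z$ from the first two equations (\ref{channel}), and the third follows from Eq. (\ref{compat}). This gives
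\be
\partial_x\left[\frac{v_x}{(\beta+q)^2}\right]=\frac{\tilde Uv}{(\beta+q)^2},\qquad
\tilde U=\nu^2-12\beta^2w\left(1+\frac{s}{\beta+q}\right).
\ee
Since $ws\le4q^3s<2/3$, we have $\tilde U>12[\kappa^2-(\beta+1/3)^2]\ge0$. The decaying solution therefore has no zeros. The quantity $m_-=-v_x(0)/v(0)$ is the minimum of $\int(v_x^2+\tilde Uv^2)\,b^2(\beta+q)^{-2}dx$ over functions with $v(0)=1$. Using $e^{-\nu x}$ as a trial function,
\be
0<m_-\le2\nu^2\int\rho^2e^{-2\nu x}dx ,
\label{mminus}
\ee
and the upper bound does not depend on $b$.

\emph{The eigenvalue.} Let $\psi_\lambda$ be the sum of the first channel with $v(0)=1$ and the second with $v(0)=-1$. Then $u(0)=0$. At the throat the first channel has $y-H=12bv$ and $\beta H=2v_x-\lambda v$, and similarly for the second. With $d=b+\beta$, Eq. (\ref{defect}) gives
\be
y-H=12d,\qquad \lambda E=-24d\,\Phi,\qquad
\Phi(\lambda)\equiv\lambda+6-\nu^2+\frac1d\left(\frac{b^2m_+}\beta+\frac{\beta^2m_-}b\right).
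\label{Phi}
\ee
The function $\Phi$ is continuous for $1<b\le b_1$, and its zeros are odd modes.

As $\beta\to0$, $M$ tends to a value $M_0$, which is positive because $U_{b=1}=\nu^2-12wq^2>0$. By Eq. (\ref{mplus}),
\be
\frac{m_+}\beta=\frac{\nu^2-6b^2-\gamma M}{1+\beta M-\beta\gamma}=\nu^2-6-(12+\nu^2M_0)\beta+o(\beta).
\ee
With Eq. (\ref{mminus}) and $b^2/d=1+O(\beta^2)$, we get $\Phi=-\nu^2M_0\beta+o(\beta)$. So $\Phi<0$ for small $\lambda>0$.

At $b=b_1$ we have $\gamma\ge4\kappa^2>\nu$. Equations (\ref{Mbound}) and (\ref{mplus}) then imply
\be
m_+\ge-\gamma+\frac{\gamma^2-\nu^2}{\gamma+6\kappa-1/\beta}=-\frac{6\beta\,(6\kappa b^2\beta-b^2+2\kappa^2)}{\mathcal D},
\ee
where $\mathcal D=6b^2\beta^2+6\kappa\beta-1>0$. Also $\lambda+6-\nu^2=4\kappa+10/3$. Dropping the positive term in $m_-$ and writing $j=3\kappa\geq3$, we find
\be
243\,d\,\mathcal D\,\Phi\ge4j^6-4j^5+2j^4+24j^3-176j^2+52j+98>0 ,
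\ee
because $4j^5(j-1)\ge216j^2$.

Hence $\Phi$ has a first positive zero $\lambda_*$, and we put $\psi_*=\psi_{\lambda_*}$. Apply Eq. (\ref{ortho}) with $\psi_1=\psi_*$ and $\psi_2=\psi_\lambda$, for $\lambda$ slightly below $\lambda_*$. Then $E_2>0$ by Eq. (\ref{Phi}), while the bracket in Eq. (\ref{ortho}) is close to $-12d\lambda_*<0$. So $\cT(\psi_*,\psi_\lambda)<0$, and in the limit $\cT(\psi_*,\psi_*)\le0$, as required.

All four sectors have now been covered, and we have proved the following.

\medskip
\noindent\textbf{Theorem.} \emph{For $0<\alpha\le1$, the wormhole of Sec. 2 has no growing mode. This holds for every integer $n$ and every real $k$, for polar and axial perturbations, and for both parities under the mirror reflection.}

\section{Examples: regular and conical Melvin spacetimes}

The regular Melvin universe has $\alpha=1$. Its magnetic field on the axis is $B_0=16\sqrt3/(9L)$. For any $B_0$, the theorem gives a mode stable wormhole with
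\be
\sigma=-\frac{3\sqrt3}{32\pi}B_0,\qquad R_0=\frac{\sqrt3}{2B_0},
\ee
where $R_0$ is the circumference of the throat divided by $2\pi$. For general $\alpha$ one has $R_0=9\alpha/(64\pi|\sigma|)$. A wall of any given negative tension thus supports a mode stable throat of every radius $R_0\le9/(64\pi|\sigma|)$.

Some upper bound on the radius is necessary. Take $\alpha\ge9/4$ and $n=1$, so that $\nu^2<5/2$, and consider the odd axial sector. Choose $\chi=q^2$ and $W_\varphi=0$, and fix the remaining component of $W_a$ by requiring $\Omega=0$. Both integrals in Eq. (\ref{axen}) are finite, and the right side equals
\be
4\left[\frac{4\ln4-3}9\,\nu^2-\frac{16}{21}\right]<0 .
\ee
The ratio of the two integrals is bounded below by $-12$. The only negative term, $-48\int wq^2|\chi|^2dx$, is compact with respect to the norm $\int(|\chi_x|^2+\nu^2|\chi|^2)\,dx$. The ratio therefore attains a negative minimum $\lambda$ among fields with $W_\varphi(0)=0$. The minimizer solves Eq. (\ref{axial}) with the natural condition $\chi_x(0)=0$, so it satisfies the junction conditions. Having finite energy, it decays exponentially. It is a growing kink mode for all $k^2<-\lambda$.

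\section{Summary}

We have studied the full linear perturbations of cylindrical thin-shell wormholes made from the Melvin universe and a neutral wall of constant negative tension. When the original geometry is regular or has an angle deficit, there is no growing mode. The instability found in Ref. \cite{es} under a particular prescription for the shell is therefore not a general property of cylindrical wormholes. Our result also extends the radial stability found in Refs. \cite{mha,micro} to a setting in which the bulk fields are dynamical and the perturbations have no symmetry. For $\alpha\ge9/4$ the throat is unstable to kinks. We have not determined the threshold in the range $1<\alpha<9/4$.

The wormholes require negative surface energy and are not asymptotically flat. What we have proved is mode stability, which does not by itself give uniform bounds for general initial data. The bending modes have real frequencies but nonpositive kinetic energy, and their nonlinear interaction with the other modes remains to be studied.

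\end{document}
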